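\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\tb}{\tau_{\rm BCOV}}
\newcommand{\lb}{\lambda_{\rm BCOV}}
\newcommand{\hol}{{\rm hol}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}

\begin{document}

\title[Analytic degenerations and BCOV exponents]
{Analytic degenerations of Calabi-Yau manifolds and the denominators of BCOV exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yoshikawa proved that along an algebraic one-parameter degeneration of Calabi-Yau threefolds, $\log\tb$ diverges logarithmically with a rational coefficient. We prove this for every holomorphic family of compact K\"ahler Calabi-Yau $n$-folds over a punctured polydisc. The family need not be algebraic or polarized, and it need not extend over the boundary. For locally K\"ahler families with unipotent monodromy, we determine the optimal denominator $d_{n}$ of the coefficient in every dimension. For example, $d_{3}=6$. We also show that $\tb^{d_{n}}$ is the squared norm of a single-valued holomorphic section over any base.
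\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Bershadsky-Cecotti-Ooguri-Vafa \cite{BCOV94} predicted that a certain product of analytic torsions of a Calabi-Yau manifold counts the elliptic curves on its mirror. The corresponding invariant $\tb$ was constructed by Fang-Lu-Yoshikawa \cite{FLY08} for threefolds and by Eriksson-Freixas i Montplet-Mourougane \cite{EFM21} in all dimensions. Its complex Hessian on the moduli space is known. To determine $\tb$, one therefore has to control it at the boundary.

For an algebraic one-parameter degeneration of Calabi-Yau threefolds, Yoshikawa \cite[Th.\,0.1]{Y15} proved that
$$
\log\tb(X_{t})=\alpha\log|t|^{2}+O\left(\log(-\log|t|)\right),\qquad\alpha\in\Q.
$$
We call $\alpha$ the {\em BCOV exponent}. In \cite{EFM21}, this was extended to all dimensions, the subleading term was computed, and $12\alpha\in\Z$ was proved for unipotent monodromy. Eriksson-Freixas i Montplet \cite{EF26} recently expressed $\alpha$ through vanishing cohomology. They consider projective morphisms to the disc, assumed to be algebraic unless the singularities are isolated. For projective families over algebraic bases of any dimension, an unspecified power of $\tb$ is the norm of an algebraic section \cite[Th.\,2.3]{EFM22}; see also \cite[Th.\,8.12]{EF25}. Together with the norm estimates of \cite{CKS86}, this controls algebraic degenerations in several variables.

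In this article, we remove every hypothesis on the degeneration from Yoshikawa's theorem, and we find the exact denominator of $\alpha$. By a {\em Calabi-Yau $n$-fold} we mean a compact connected K\"ahler manifold of dimension $n\geq1$ with trivial canonical bundle. A {\em family} is a proper holomorphic submersion onto a connected complex manifold. We write $\varDelta$ for the unit disc and set $\varDelta^{*}=\varDelta\setminus\{0\}$.

\begin{theorem}\label{main1}
Let $f\colon{\mathcal X}\to(\varDelta^{*})^{k}\times\varDelta^{l}$, $k\geq1$, be any family of Calabi-Yau $n$-folds. There exist $\alpha_{1},\ldots,\alpha_{k}\in\Q$ such that, uniformly for $|t_{i}|,|z_{j}|\leq1/4$,
$$
\log\tb(X_{t,z})=\sum_{i=1}^{k}\alpha_{i}\log|t_{i}|^{2}+O\Bigl(\sum_{i=1}^{k}\log(-\log|t_{i}|)\Bigr).
$$
\end{theorem}

No singular fiber is assumed to exist, ${\mathcal X}$ need not be K\"ahler, and the monodromy need not be quasi-unipotent. In particular, semi-stable reduction is not available.

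To describe the denominators, set $d_{n}=12/\delta_{n}$, where
$$
\delta_{n}=
\begin{cases}
\gcd(12,(n+1)/2)&(n\text{ odd}),\\
\gcd(12,n-2)&(n\text{ even},\ 8\nmid n),\\
\gcd(3,n-2)&(8\mid n).
\end{cases}
$$
The sequence $d_{n}$ has period $24$, and it begins as follows:
$$
\begin{array}{c|cccccccccccc}
n&1&2&3&4&5&6&7&8&9&10&11&12\\ \hline
d_{n}&12&1&6&6&4&3&3&4&12&3&2&6
\end{array}
$$
A family is {\em locally K\"ahler} if every point of the base has a neighborhood with K\"ahler preimage. This is automatic when $h^{2,0}=0$, hence for the threefolds of \cite{FLY08}, \cite{Y15}.

\begin{theorem}\label{main2}
{\rm (1)} In Theorem~\ref{main1}, assume that $f$ is locally K\"ahler and that the monodromy on $H^{*}(X_{t,z},\Q)$ around $t_{i}=0$ is unipotent. Then $d_{n}\alpha_{i}\in\Z$.

{\rm (2)} For every $n\geq1$, there is an algebraic one-parameter degeneration of Calabi-Yau $n$-folds with unipotent monodromy whose BCOV exponent has denominator exactly $d_{n}$.
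\end{theorem}

Ordinary double points attain the bound unless $8\mid n$. When $8\mid n$, an extra factor $2$ comes from the cone over a Grassmannian of planes.

Theorem~\ref{main2} (1) follows from a global statement. For a family $f\colon{\mathcal X}\to S$ whose fibers have Euler number $\chi$, set
$$
\lambda=f_{*}K_{{\mathcal X}/S},\qquad
\lb=\bigotimes_{p,q}\bigl(\det R^{q}f_{*}\Omega^{p}_{{\mathcal X}/S}\bigr)^{(-1)^{p+q}p}.
$$
Let $\epsilon$ be the flat line bundle $\det(R^{n}f_{*}\C)\otimes{\mathcal O}_{S}$ if $n\equiv2,4\bmod8$, and the trivial bundle otherwise. Then $\epsilon^{2}$ is trivial. We shall see that $\delta_{n}$ divides $\chi$. The line bundle
$$
{\mathcal L}=\lambda^{\chi/\delta_{n}}\otimes\lb^{-d_{n}}\otimes\epsilon
$$
carries a metric $\|\cdot\|$ defined by Hodge theory (Section~\ref{s1.2}).

\begin{theorem}\label{main3}
For every locally K\"ahler family $f\colon{\mathcal X}\to S$ of Calabi-Yau $n$-folds, there is a nowhere vanishing section $\varPhi\in H^{0}(S,{\mathcal L})$ such that
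$$
\tb(X_{s})^{d_{n}}=\|\varPhi(s)\|^{2}\qquad(s\in S).
$$
\end{theorem}

When $n=1$, $\varPhi$ is the discriminant modular form. For threefolds with $h^{1,0}=0$, we have ${\mathcal L}\cong\lambda^{18+\chi/2}\otimes(\det R^{1}f_{*}\Omega^{2}_{{\mathcal X}/S})^{6}$. We have not removed the local K\"ahler condition from Theorems~\ref{main2} and \ref{main3} when $h^{2,0}>0$, and we do not address the question of the sign of $\alpha$ raised in \cite{EFM21}.

The proof of Theorem~\ref{main1} starts from the fact that $\tb$ is constant in twistor directions. This extends its constancy for abelian and hyperk\"ahler varieties \cite[\S5]{EFM21}. The remaining moduli are detected by a polarized variation of Hodge structure, even when the family is not polarized. The definability of period maps \cite{BKT20} then lets us compare the family with an algebraic one. For Theorem~\ref{main3}, we compute the holonomy of the Quillen metric by the theorem of Bismut-Freed \cite{BF86}, following the method of Witten \cite{W85} and its use by Atiyah \cite{At87} for elliptic curves. Complex bordism reduces the answer to congruences between Chern numbers.

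Section~\ref{s1} collects the known facts about BCOV invariants, and Section~\ref{s2} contains estimates on punctured polydiscs. In Section~\ref{s3}, we construct local algebraic models. Theorem~\ref{main1} is proved in Section~\ref{s4}, Theorem~\ref{main3} in Section~\ref{s5}, and Theorem~\ref{main2} in Section~\ref{s6}.

\section{BCOV invariants}\label{s1}

\subsection{Analytic torsion and BCOV invariants}
Let $X$ be a Calabi-Yau $n$-fold with a Ricci-flat K\"ahler metric $g$. Let $\det\square_{p,q}$ be the regularized product of the non-zero eigenvalues of the Laplacian on $(p,q)$-forms. Let $v_{k}(g)$ be the $L^{2}$-covolume of the image of $H^{k}(X,\Z)$ in $H^{k}(X,\R)$. The BCOV invariant is
\begin{equation}\label{def}
\tb(X)={\rm Vol}(X,g)^{\chi/12}\prod_{k}v_{k}(g)^{(-1)^{k}k}\prod_{p,q}(\det\square_{p,q})^{(-1)^{p+q}pq}.
\end{equation}
It is independent of $g$ by \cite[\S5]{EFM21}. The normalizations in \cite{FLY08}, \cite{Y15}, \cite{EFM21} differ from \eqref{def} by topological constants, which play no role here. In any family, $\tb$ is a $C^{\infty}$ function. Indeed, Ricci-flat metrics can locally be chosen to vary smoothly, and the Hodge numbers are constant.

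\subsection{Hodge metrics and Quillen metrics}\label{s1.2}
We equip $\lambda$ with the metric $\|\eta\|^{2}=|\int\eta\wedge\overline{\eta}|$, and each $\det H^{k}(X,\C)$ with the norm $|\cdot|$ for which an integral generator has length one. The Hodge decomposition gives
$$
\lb\otimes\overline{\lb}\cong\bigotimes_{k}(\det H^{k}(X,\C))^{(-1)^{k}k}.
$$
As in \cite{EFM21}, we set $\|s\|^{2}=|s\otimes\overline{s}|$ on $\lb$. These metrics define the metric of ${\mathcal L}$. If the cohomology of the fibers has a flat polarization, then the lattices have constant covolume for the Hodge metrics. In that case, $\|\cdot\|$ is a constant multiple of the metric induced by the Hodge metrics.

By \eqref{def}, the Quillen metric on $\lb$ for Ricci-flat metrics of volume one is, up to a constant,
\begin{equation}\label{quillen}
\|\cdot\|_{Q}^{2}=\tb\cdot\|\cdot\|^{2}.
\end{equation}
We write $dd^{c}=\frac{\sqrt{-1}}{2\pi}\partial\bar{\partial}$, so that $\oint_{|t|=r}d^{c}\log|t|^{2}=1$. We use the following results from \cite[\S5, \S6, Th.\,B]{EFM21}.

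\begin{theorem}\label{known}
{\rm (1)} For a locally K\"ahler family,
$$
dd^{c}\log\tb=c_{1}(\lb,\|\cdot\|)-\frac{\chi}{12}\,c_{1}(\lambda,\|\cdot\|).
$$

{\rm (2)} For a smooth projective family over a smooth algebraic curve, we have $\log\tb=\alpha\log|t|^{2}+O(\log(-\log|t|))$ with $\alpha\in\Q$ at every point at infinity.

{\rm (3)} Suppose that the family in {\rm (2)} extends over that point with smooth total space, and that the new fiber is smooth except for one ordinary double point. Then $\alpha=(n+1)/24$ for odd $n$, and $\alpha=-(n-2)/24$ for even $n$.
\end{theorem}

\section{Estimates on punctured polydiscs}\label{s2}

Set $S=(\varDelta^{*})^{k}\times\varDelta^{l}$ and
$$
\psi=-\sum_{i}\log(-\log|t_{i}|^{2})-\sum_{j}\log(1-|z_{j}|^{2}).
$$
Then $\omega_{P}=dd^{c}\psi$ is the Poincar\'e metric. A real $(1,1)$-form is {\em Poincar\'e bounded} if it lies between $-C\omega_{P}$ and $C\omega_{P}$ for some $C$.

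\subsection{Polarizations on the universal covering}

\begin{lemma}\label{pol}
Consider a family of compact K\"ahler manifolds over a simply connected base. Let $\kappa$ be a flat real cohomology class which is K\"ahler over a non-empty open set. Then the flat bilinear forms defined by $\kappa$ polarize the cohomology of every fiber.
\end{lemma}

\begin{proof}
The $(0,2)$-part of $\kappa$ is a holomorphic section vanishing on an open set, so $\kappa$ has type $(1,1)$ everywhere. Hence the Lefschetz decomposition, which is flat, consists of Hodge substructures at every point. The Hodge-Riemann Hermitian form on each primitive $(p,q)$-part is then non-degenerate everywhere. It is positive at one point, hence at all points.
\end{proof}

Let $\sigma$ be the Higgs field of a polarized real variation of Hodge structure on the universal covering of $S$. The Schwarz lemma of Griffiths-Schmid \cite[Cor.\,3.17]{Sc73} gives
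\begin{equation}\label{schwarz}
\|\sigma(v)\|^{2}\leq C\,|v|_{\omega_{P}}^{2}.
\end{equation}
By Griffiths' curvature formula, the curvature of each $\det{\rm Gr}_{F}^{p}$ in the direction $v$ is bounded by a universal multiple of $\|\sigma(v)\|^{2}$. These curvatures are thus Poincar\'e bounded. Fang-Lu \cite{FL05} used this fact for BCOV torsions of polarized families.

\subsection{Frames of logarithmic growth}

\begin{proposition}\label{frames}
Consider a locally K\"ahler family of Calabi-Yau manifolds over $\varDelta^{*}$ with unipotent monodromy. Then $\lambda$ and $\lb$ have Poincar\'e bounded curvature. Near the puncture, each has a holomorphic frame $s$ with $\log\|s\|=O(\log(-\log|t|))$.
\end{proposition}

\begin{proof}
Fix a degree. By Lemma~\ref{pol}, the Hodge filtrations $F(w)$ over the upper half-plane have a common real polarization $Q$. This gives the first assertion. We have $F(w+1)=e^{N}F(w)$ with $N$ nilpotent, but $e^{N}$ need not preserve $Q$.

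Let ${\mathcal A}$ be the algebra of real endomorphisms preserving all $F(w)$. The $Q$-adjoint $a\mapsto a^{\dagger}$ is a positive involution of ${\mathcal A}$, so ${\mathcal A}$ is semi-simple. Since $e^{N}$ normalizes ${\mathcal A}$, ${\rm ad}\,N$ is a nilpotent derivation of ${\mathcal A}$. It therefore equals ${\rm ad}\,N_{1}$ for a nilpotent $N_{1}\in[{\mathcal A},{\mathcal A}]$.

The operator $T=e^{N-N_{1}}$ is unipotent, commutes with ${\mathcal A}$, and satisfies $F(w+1)=TF(w)$. Since $Q(T\cdot,T\cdot)$ also polarizes all $F(w)$, $a=T^{\dagger}T$ is a positive self-adjoint element of ${\mathcal A}$. Now $T^{\dagger}=aT^{-1}$ commutes with $T$, so $a$ is unipotent. Hence $a=1$.

Thus $(F,Q,T)$ is a polarized real variation on $\varDelta^{*}$ with unipotent monodromy. Its line bundles $\det{\rm Gr}_{F}^{p}$ are those of the original variation, because $e^{N_{1}}$ acts on ${\rm Gr}_{F}^{p}$ with determinant one. Frames of their canonical extensions have the required growth, by the nilpotent orbit theorem and the norm estimates \cite{Sc73}, \cite{CKS86}; see also \cite[\S2]{Y15}.
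\end{proof}

\subsection{From one variable to several variables}

\begin{lemma}\label{several}
Let $u$ be a smooth function on $S$ such that $dd^{c}u$ is Poincar\'e bounded. Assume that for each $i$ and each fixed value $w$ of the coordinates other than $t_{i}$,
$$
u=a_{i}(w)\log|t_{i}|^{2}+O\left(\log(-\log|t_{i}|)\right)\qquad(t_{i}\to0).
$$
Then $a_{i}=\lim_{r\to0}\oint_{|t_{i}|=r}d^{c}u$, and $a_{i}$ is independent of $w$. Moreover, uniformly for $|t_{i}|,|z_{j}|\leq1/4$,
$$
u=\sum_{i}a_{i}\log|t_{i}|^{2}+O\Bigl(\sum_{i}\log(-\log|t_{i}|)\Bigr).
$$
\end{lemma}

\begin{proof}
Set $I(r,w)=\oint_{|t_{i}|=r}d^{c}u$. The puncture has a neighborhood of finite Poincar\'e area, so $I(r,w)$ converges as $r\to0$. It is the derivative of the circle average of $u$ with respect to $\log r^{2}$. Its limit is therefore $a_{i}(w)$.

By Stokes' theorem, $I(r,w)-I(r,w')$ is, up to sign, the integral of $dd^{c}u$ over the product of the circle with a fixed path from $w'$ to $w$. This cylinder has Poincar\'e area $O(1/|\log r|)$. Hence $a_{i}$ is constant.

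For large $C$, the two functions
$$
v_{\pm}=\pm\Bigl(u-\sum_{i}a_{i}\log|t_{i}|^{2}\Bigr)+C\psi
$$
are plurisubharmonic. On each coordinate disc they are $o(|\log|t_{i}||)$, so they satisfy the maximum principle on $0<|t_{i}|\leq1/4$. We apply this to $t_{1},\ldots,t_{k}$ in turn. It follows that $v_{\pm}$ are bounded above by their maxima on the compact set $\{|t_{i}|=1/4,\ |z_{j}|\leq1/4\}$. This is the required estimate.
\end{proof}

\section{Local algebraic models}\label{s3}

\subsection{A splitting of the Kuranishi space}\label{s3.1}
Let $X$ be a Calabi-Yau manifold. By the decomposition theorem \cite{Be83}, there is a finite \'etale Galois covering $\widetilde{X}=A\times P\to X$. Here $A$ is a torus, and $P$ is a product of simply connected irreducible Calabi-Yau and hyperk\"ahler manifolds. We choose the covering to correspond to a characteristic subgroup $\Lambda\subset\pi_{1}(X)$. The Galois group $G$ acts diagonally. It acts on $A$ by affine maps, and it permutes the factors of $P$.

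Let $P''$ be the product of those $G$-orbits of factors which carry a non-zero invariant holomorphic $2$-form, and write $P=P'\times P''$. Then $P''$ has an invariant holomorphic symplectic form, and $H^{2,0}(P')^{G}=0$.

Decompose $H_{1}(A,\Q)=H'\oplus H''$ as follows. The space $H'_{\C}$ is the sum of the isotypic components of those irreducible representations which are orthogonal and have multiplicity exactly two in $H_{1}(A,\C)$. The space $H''_{\C}$ is the sum of the other components. This decomposition is Galois invariant and is preserved by the complex structure. Let $A',A''$ be the corresponding quotient tori, and set
$$
X'=A'\times P',\qquad X''=A''\times P''.
$$
The map $\widetilde{X}\to X'\times X''$ is \'etale and equivariant, and it induces an isomorphism on rational cohomology. The tangent space of $A'$ is a multiplicity-free sum of orthogonal representations. Hence
\begin{equation}\label{no2}
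H^{2,0}(X')^{G}=0.
\end{equation}
Since $H'$ and $H''$ have no common constituent, and $H^{0}(P,TP)=H^{1}(P,{\mathcal O})=0$, we have
\begin{equation}\label{split}
\begin{aligned}
H^{2}(X,\Q)&=H^{2}(X',\Q)^{G}\oplus H^{2}(X'',\Q)^{G},\\
H^{1}(X,TX)&=H^{1}(X',TX')^{G}\oplus H^{1}(X'',TX'')^{G}.
\end{aligned}
\end{equation}

Let $D'$ and $D''$ be small balls parametrizing the equivariant deformations of $X'$ and $X''$. For the tori, we vary the $G$-invariant complex structure and keep the real affine action. For $P'$ and $P''$, we take the fixed locus of $G$ in the smooth universal deformation. A point $(b,c)\in D=D'\times D''$ defines an equivariant deformation of $\widetilde{X}$, with quotient $X_{b,c}$. By \eqref{split}, the Kodaira-Spencer map of this family is bijective at every point of $D$. Thus every small deformation of any of its fibers is induced from it.

\subsection{Twistor directions}

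\begin{lemma}\label{span}
The space $H^{1}(X'',TX'')^{G}$ is spanned by the contractions $\beta\lrcorner\,\omega$ with $\beta\in H^{0}(X'',\Lambda^{2}TX'')^{G}$ and $\omega\in H^{1,1}(X'')^{G}$.
\end{lemma}

\begin{proof}
For $P''$, take for $\beta$ the inverse of an invariant symplectic form.

For $A''$, write the tangent space as $E=\bigoplus_{U}U\otimes M_{U}$ with $U$ irreducible, and fix an invariant Hermitian metric. Then
$$
H^{1}(A'',TA'')^{G}=(E\otimes E)^{G}=\bigoplus_{U}M_{U}\otimes M_{U^{\lor}},\qquad
H^{1,1}(A'')^{G}=\bigoplus_{U}{\rm End}(M_{U}),
$$
and contraction becomes $(\beta,a)\mapsto(1\otimes a)\beta$. If $U\not\cong U^{\lor}$, the invariant skew tensors project onto $M_{U}\otimes M_{U^{\lor}}$, and this projection has the form $1\otimes a$. If $U$ is symplectic, they contain ${\rm Sym}^{2}M_{U}$. If $U$ is orthogonal, they contain $\Lambda^{2}M_{U}$, and $\dim M_{U}\neq1$ by the definition of $H''$. In the last two cases, they generate $M_{U}\otimes M_{U}$ under $1\otimes{\rm End}(M_{U})$.
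\end{proof}

\begin{proposition}\label{twistor}
The number $\tb(X_{b,c})$ is independent of $c\in D''$.
\end{proposition}

\begin{proof}
Set $Y=X_{b,c}$, with complex structure $J$. K\"ahler classes span $H^{1,1}(Y)$. By Lemma~\ref{span} applied to $Y$, it suffices to show that $d\tb$ annihilates $\beta\lrcorner\,\omega$ whenever $\beta\in H^{0}(Y,\Lambda^{2}TY)$ and $\omega$ is the K\"ahler form of a Ricci-flat metric $g$.

By Bochner's principle, $\beta$ is parallel. Hence the Beltrami differentials $u\,\beta\lrcorner\,\omega$, for small $u\in\C$, define $g$-parallel complex structures $J_{u}$. Since $\beta$ is skew, their $(0,1)$-tangent bundles are $g$-isotropic. So $g$ is a Ricci-flat K\"ahler metric for every $J_{u}$.

The invertible parallel endomorphism $1-J_{u}J$ intertwines $J$ and $J_{u}$. So does the orthogonal factor $h$ of its polar decomposition. The action of $h$ on forms is parallel, and hence commutes with the Hodge Laplacian \cite{Ch57}. It identifies the $(p,q)$-forms for $J$ with those for $J_{u}$. Therefore all the determinants in \eqref{def} are independent of $u$. The other factors in \eqref{def} depend only on $g$.
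\end{proof}

\begin{lemma}\label{proj}
There is a point $c_{0}\in D''$ such that the family $\{X_{b,c_{0}}\}_{b\in D'}$ is projective locally over $D'$.
\end{lemma}

\begin{proof}
We use Green's density argument \cite[Prop.\,5.20]{V03}. Let $\omega$ be an invariant Ricci-flat K\"ahler form on $X''$. Contraction with $\omega$ maps $H^{1}(X'',TX'')^{G}$ onto $H^{0,2}(X'')^{G}$, since contracting twice identifies parallel bivectors with parallel $(0,2)$-forms. Hence the map from the bundle of real invariant $(1,1)$-classes over $D''$ to $H^{2}(X'',\R)^{G}$ is a submersion at $[\omega]$. So some $X''_{c_{0}}$ has an invariant rational K\"ahler class.

By \eqref{no2}, every $X'_{b}$ has such a class too. Thus $X_{b,c_{0}}$ is projective. By \eqref{no2} and \eqref{split}, the Hodge structure on $H^{2}(X_{b,c_{0}})$ is independent of $b$. Hence ample line bundles extend locally in $b$.
\end{proof}

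\subsection{A polarized variation of Hodge structure}
Set $m=\dim X'$ and
$$
V(X)=\{v\in H^{m}(X',\Q);\ v\cup H^{2}(X',\Q)^{G}=0\}.
$$
By \eqref{no2}, this is a Hodge substructure containing $H^{m,0}(X')$. It is primitive for an invariant K\"ahler class, so the cup product polarizes it. Its lattice is induced from $H^{m}(X',\Z)$. No choice of K\"ahler class enters these data.

On $D$, the spaces $V(X_{b,c})$ form a variation of Hodge structure pulled back from $D'$. Its period map is an immersion on $D'$, because contraction with a volume form of $X'$ is injective on $H^{1}(X',TX')$.

Suppose that a family ${\mathcal X}\to S$ with fiber $X$ has a continuous section. The subgroup $\Lambda\rtimes\pi_{1}(S)$ of $\pi_{1}({\mathcal X})=\pi_{1}(X)\rtimes\pi_{1}(S)$ extends the covering $\widetilde{X}\to X$ to ${\mathcal X}$. The construction of $X'$ and $V(X)$ from this covering is canonical. Hence the spaces $V(X_{s})$ form a polarized integral variation of Hodge structure $V_{\mathcal X}$ on all of $S$.

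\begin{proposition}\label{model}
Let ${\mathcal X}\to S$ be a family of Calabi-Yau manifolds with a continuous section, and let $s_{0}\in S$. There exist a smooth connected quasi-projective variety $B$, a smooth projective family ${\mathcal Y}\to B$ of Calabi-Yau manifolds with a section, a neighborhood $U$ of $s_{0}$, and a holomorphic map $\varphi\colon U\to B$ such that:
\begin{itemize}
\item[(1)] $\tb(X_{s})=\tb(Y_{\varphi(s)})$ for $s\in U$;
\item[(2)] $V_{\mathcal X}|_{U}\cong\varphi^{*}V_{\mathcal Y}$;
\item[(3)] the local period map of $V_{\mathcal Y}$ is an immersion at $\varphi(s_{0})$.
\end{itemize}
\end{proposition}

\begin{proof}
Apply Section~\ref{s3.1} to $X=X_{s_{0}}$. By Lemma~\ref{proj}, the family $\{X_{b,c_{0}}\}$ is induced near $b=0$ by a holomorphic map to a Hilbert scheme. By Artin's approximation theorem \cite{Ar69}, this map has the same $1$-jet as a morphism from an \'etale neighborhood $(B,o)$ of the origin in affine space. Let ${\mathcal Y}\to B$ be the induced family. After refining the \'etale neighborhood, we may assume that $B$ is connected and that ${\mathcal Y}\to B$ is smooth and has a section. Its fibers are deformations of $X_{0,c_{0}}$, so they are Calabi-Yau.

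Compose a classifying map $(B,o)\to(D,(0,c_{0}))$ with the projection to $D'$. The resulting germ $\rho_{B}$ is an isomorphism, by the condition on the $1$-jet. In the same way, ${\mathcal X}$ gives a germ $\rho_{S}\colon(S,s_{0})\to(D',0)$. Set $\varphi=\rho_{B}^{-1}\circ\rho_{S}$. Then (1) follows from Proposition~\ref{twistor}. The properties (2) and (3) follow from the description of $V$ on $D$.
\end{proof}

\section{Singularity of BCOV invariants for arbitrary families}\label{s4}

\subsection{The complex Hessian}

\begin{proposition}\label{hess}
In any family of Calabi-Yau manifolds, $\tb$ is real analytic. If the base is $(\varDelta^{*})^{k}\times\varDelta^{l}$, then $dd^{c}\log\tb$ is Poincar\'e bounded.
\end{proposition}

\begin{proof}
Locally on the base, $\tb(X_{s})=\tb(X_{b(s),c_{0}})$ with $b(s)$ holomorphic, by Proposition~\ref{twistor}. By Lemma~\ref{proj}, Theorem~\ref{known} (1) applies to the right hand side. Hence $dd^{c}\log\tb$ is a fixed linear combination of the curvatures of the determinants of the Hodge bundles of
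\begin{equation}\label{frozen}
\bigl(H^{*}(X'_{s})\otimes H^{*}(X''_{c_{0}})\bigr)^{G}.
\end{equation}
This form is real analytic, and therefore so is $\tb$.

On the universal covering of $(\varDelta^{*})^{k}\times\varDelta^{l}$, the spaces $H^{*}(X'_{s})$ form a variation of Hodge structure with an action of $G$. By \eqref{no2} and Lemma~\ref{pol}, one invariant K\"ahler class polarizes it everywhere. Its Higgs field $\sigma$ thus satisfies \eqref{schwarz}.

The second factor in \eqref{frozen} is constant. For the product polarization, \eqref{frozen} is an orthogonal direct summand of a variation with Higgs field $\sigma\otimes1$. So the curvatures above are bounded by $C\|\sigma(v)\|^{2}$. The constant $C$ depends only on $n$ and the Betti numbers of $\widetilde{X}$, and not on the local choice of $c_{0}$. This gives the second assertion.
\end{proof}

\subsection{Proof of Theorem~\ref{main1}}
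{\em (Step 1)} By Proposition~\ref{hess} and Lemma~\ref{several}, the theorem holds for a family as soon as it holds on each punctured coordinate disc.

In particular, let ${\mathcal Y}\to B$ be a smooth projective family over a smooth quasi-projective variety. Let $\overline{B}$ be a smooth projective compactification with simple normal crossing boundary. At a boundary point, choose adapted local coordinates consisting of regular functions. The coordinate discs are open subsets of algebraic curves, so Theorem~\ref{known} (2) applies to them. Hence the theorem holds near this point. It follows that for every holomorphic germ $\gamma\colon(\C,0)\to\overline{B}$ not contained in the boundary,
\begin{equation}\label{arc}
\log\tb(Y_{\gamma(s)})=a\log|s|^{2}+O\left(\log(-\log|s|)\right)\quad\text{with }a\in\Q.
\end{equation}

{\em (Step 2)} It remains to treat an arbitrary family ${\mathcal X}\to\varDelta^{*}$. It has a continuous section, since the fibers are connected. Set $\varDelta_{1}=\{|t|<1/2\}$ and $\varDelta_{1}^{*}=\varDelta_{1}\setminus\{0\}$. Apply Proposition~\ref{model} at a point $s_{0}\in\varDelta_{1}^{*}$, with $U\subset\varDelta_{1}^{*}$ a disc. If $B$ is a point, then $\tb$ is constant by real analyticity. So we assume $\dim B>0$.

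We may replace $\varDelta^{*}$ and $B$ by finite unramified coverings. Hence we may assume that the monodromy groups of $V_{\mathcal X}$ and $V_{\mathcal Y}$ lie in one neat arithmetic group $\Gamma$. The monodromy of $V_{\mathcal X}$ is then unipotent. After such a covering, $\varDelta_{1}$ denotes the preimage of the original disc. Consider the period maps
$$
p\colon\varDelta_{1}^{*}\to\Gamma\backslash{\mathcal D},\qquad p_{B}\colon B\to\Gamma\backslash{\mathcal D},
$$
which satisfy $p=p_{B}\circ\varphi$ on $U$. By Bakker-Klingler-Tsimerman \cite[Ths.\,1.3, 1.5 and \S4]{BKT20}, the period map of a polarized integral variation is definable in the o-minimal structure $\R_{\rm an,exp}$. This holds both on a quasi-projective variety and on a slightly shrunk punctured disc. Therefore the closed analytic set
$$
Z=\{(t,y)\in\varDelta_{1}^{*}\times B;\ p(t)=p_{B}(y)\}
$$
is definable.

By Proposition~\ref{model} (3), $Z$ has dimension one at $(s_{0},\varphi(s_{0}))$. So the graph of $\varphi$ lies in a one-dimensional irreducible component $C$ of $Z$. Apart from a discrete subset, $C$ lies in the definable set of points at which $Z$ has real dimension two. A bounded definable surface has finite area, by uniform finiteness and the Cauchy-Crofton formula. Hence $C$ has finite area in $\varDelta_{1}\times\overline{B}$. By Bishop's theorem \cite{Bi64}, its closure $\overline{C}$ is an analytic curve.

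{\em (Step 3)} Let $\widetilde{C}$ be the normalization of $\overline{C}$, with projections $\pi_{1}\colon\widetilde{C}\to\varDelta_{1}$ and $\pi_{2}\colon\widetilde{C}\to\overline{B}$. The preimage of $C$ is the complement of a discrete set, so it is connected. On this preimage, the functions $\tb(X_{\pi_{1}(\cdot)})$ and $\tb(Y_{\pi_{2}(\cdot)})$ are real analytic. They agree over the graph of $\varphi$, and hence everywhere.

The map $\pi_{1}$ is proper and non-constant, so it is surjective. Near a point over $0$, choose a coordinate $s$ with $\pi_{1}=s^{e}$. By \eqref{arc} with $\gamma=\pi_{2}$, we get
$$
\log\tb(X_{s^{e}})=a\log|s|^{2}+O\left(\log(-\log|s|)\right).
$$
This is the theorem, with $\alpha=a/e$. \qed

\begin{corollary}
In Theorem~\ref{main1}, $\log\tb$ is integrable near the origin. As a current, $dd^{c}\log\tb$ is the sum of $\sum_{i}\alpha_{i}[t_{i}=0]$ and the trivial extension of its restriction to $(\varDelta^{*})^{k}\times\varDelta^{l}$.
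\end{corollary}

\begin{proof}
The functions $v_{\pm}$ in the proof of Lemma~\ref{several} are bounded above, so they extend plurisubharmonically. Their generic Lelong numbers along each $\{t_{i}=0\}$ vanish. Hence $dd^{c}v_{\pm}$ have no mass on the boundary divisor.
\end{proof}

\section{Holonomy of the Quillen metric}\label{s5}

\subsection{Congruences for Chern numbers}
By definition, $3\mid\delta_{n}$ exactly when $n\equiv2\bmod3$. The $2$-part of $\delta_{n}$ is $1,1,4,2,2,1,4,4$ for $n\equiv0,1,\ldots,7\bmod8$ respectively. Set $\nu_{n}=(n+1)(3n-2)/2$. Inspection of these cases gives
\begin{equation}\label{nu}
\nu_{n}\equiv
\begin{cases}
\delta_{n}/2&(n\equiv2,4\bmod8),\\
0&(\text{otherwise})
\end{cases}
\qquad\bmod\delta_{n}.
\end{equation}

For a vector bundle $F$ of rank $r$, the identity of Libgober-Wood \cite{LW90} reads
\begin{equation}\label{LW}
\Bigl[{\rm Td}(F)\sum_{p}(-1)^{p}\binom{p}{2}{\rm ch}(\Lambda^{p}F^{\lor})\Bigr]^{(2r)}
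=\frac{r(3r-5)}{24}\,c_{r}(F)+\frac{1}{12}\,c_{1}(F)c_{r-1}(F).
\end{equation}
It is an identity of invariant polynomials, so it also holds for Chern forms. Its use for the divisibility of Euler numbers is well known; see e.g.\ \cite{Sa96}. We need the following version.

\begin{proposition}\label{chern}
Let $Y$ be a closed stably complex manifold of real dimension $2n$ with $c_{1}(Y)=0$, and let $h\in H^{2}(Y,\Z)$. Then $\delta_{n}$ divides $c_{n}[Y]$ and $h\,c_{n-1}[Y]$.
\end{proposition}

\begin{proof}
We may assume $n\geq2$. On any closed stably complex $2r$-manifold, represent the stable tangent bundle by a bundle $F$ of rank $r$, and set $e_{p}=(-1)^{p}\int{\rm Td}(F)\,{\rm ch}(\Lambda^{p}F^{\lor})$. These numbers are integers by the index theorem. They satisfy $e_{p}=e_{r-p}$ and $\sum e_{p}=c_{r}$. Together with \eqref{LW}, this gives
\begin{equation}\label{cong}
\frac{r(3r-5)}{2}\,c_{r}+c_{1}c_{r-1}\equiv0\bmod12,\qquad c_{r}\equiv0\bmod2\quad\text{for odd }r.
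\end{equation}

For $Y$, \eqref{cong} implies $\delta_{n}\mid c_{n}[Y]$, except for the divisibility by $4$ when $n\equiv7\bmod8$. In that case, $\binom{p}{2}+\binom{n-p}{2}=\binom{n}{2}-p(n-p)$ is odd. Hence
$$
\frac{c_{n}[Y]}{2}=\sum_{p<n/2}e_{p}\equiv\sum_{p}\binom{p}{2}e_{p}=\frac{n(3n-5)}{24}\,c_{n}[Y]\quad\bmod2.
$$
The last integer is even, because $8\mid3n-5$ and $c_{n}[Y]$ is even.

Let $Y_{1}\subset Y$ be a submanifold dual to $h$. Then $c(Y)|_{Y_{1}}=c(Y_{1})(1+h)$ and $c_{1}(Y_{1})=-h$. By \eqref{cong} for $Y_{1}$,
$$
h\,c_{n-1}[Y]=c_{n-1}[Y_{1}]-c_{1}c_{n-2}[Y_{1}]\equiv\frac{(3n-5)(n-2)}{2}\,c_{n-1}[Y_{1}]\quad\bmod12.
$$
If $n$ is even, then $c_{n-1}[Y_{1}]$ is even and $\delta_{n}\mid n-2$. If $n$ is odd, then the $2$-part of $\delta_{n}$ divides $(3n-5)/2=3(n+1)/2-4$, and its $3$-part divides $n-2$. This proves the result.
\end{proof}

\subsection{Fillings of the mapping torus}
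{\bf Set up.} Let $f\colon{\mathcal X}\to S$ be a locally K\"ahler family of Calabi-Yau $n$-folds, and let $\gamma\colon S^{1}\to S$ be a smooth loop. We write the holonomy of a Hermitian holomorphic line bundle $L$ along $\gamma$ as $\exp(2\pi\sqrt{-1}\,\hol(L))$. If $L$ has a holomorphic frame $s$ near $\gamma$, then $\hol(L)\equiv-\oint_{\gamma}d^{c}\log\|s\|^{2}\bmod\Z$.

Let $M=\gamma^{*}{\mathcal X}$, and let $\Theta$ be its vertical tangent bundle, a complex bundle of rank $n$. A {\em filling} of $M$ consists of:
\begin{itemize}
\item a compact manifold $W$ with boundary $M$;
\item a complex bundle $F$ of rank $n+1$ on $W$ with $F|_{M}=\C\oplus\Theta$;
\item a stable real isomorphism $F\cong TW$ which, along $M$, is the identity on $\Theta$, sends $1$ to the outward normal, and sends $\sqrt{-1}$ to a lift of the positive tangent vector of $S^{1}$.
\end{itemize}
Fillings exist. Indeed, complex bordism vanishes in odd dimensions \cite{Mi60}. The rank of the resulting stable bundle can be lowered to $n+1$ relative to $M$, because $S^{2n+3}$ is $(2n+2)$-connected.

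Choose a nowhere vanishing section $\eta$ of $\gamma^{*}\lambda$. It lifts $\hol(\lambda)$ to a real number $\vartheta$. It also trivializes $\det F|_{M}$, and so defines a relative class $\widehat{c}_{1}\in H^{2}(W,M;\Z)$. Define two integers
$$
b=\langle\widehat{c}_{1}\cup c_{n}(F),[W]\rangle,\qquad
e=\text{the Euler number of $F$ relative to the section $1$}.
$$

\begin{proposition}\label{holo}
We have
$$
\hol(\lb,\|\cdot\|_{Q})\equiv\frac{\chi\,\vartheta}{12}-\frac{b+\nu_{n}e}{12}+\frac{n\chi}{4}\quad\bmod\Z.
$$
\end{proposition}

\begin{proof}
{\em (Step 1)} We put a geometry on $M\to S^{1}$. Cover $\gamma$ by finitely many arcs, near each of which the family is K\"ahler. By Yau's theorem, we may choose there a closed real $(1,1)$-form whose restrictions to the fibers are Ricci-flat K\"ahler forms of volume one. This form defines a K\"ahler fibration in the sense of \cite{BGS88}, and hence fiber metrics and a horizontal distribution. By \cite[II, \S1 and III]{BGS88}, the associated connection $\nabla$ on $\Theta$ is the Chern connection. Moreover, the Bismut-Freed connection on $\lb$ is the Chern connection of $\|\cdot\|_{Q}$. Since the fibers are Ricci-flat, $\det\nabla$ is pulled back from $\lambda^{-1}$.

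Between two consecutive arcs, insert an interval on which $\gamma$ is constant. On this interval, join the two metrics by Ricci-flat K\"ahler metrics $g_{u}$ of volume one, and use the product horizontal distribution. We let all data be constant near the junctions. On such an interval, $\nabla_{u}=\partial_{u}+\frac{1}{2}g_{u}^{-1}\dot{g}_{u}$ is complex linear and induces the trivial connection on $\det\Theta$.

We claim that the Bismut-Freed parallel transport along this interval is a positive scalar on the fixed line $\lb$. Define the self-adjoint operator $R$ on forms by $\partial_{u}\langle\cdot,\cdot\rangle_{L^{2}}=\langle R\,\cdot,\cdot\rangle_{L^{2}}$. The unitary connection on forms is $\partial_{u}+R/2$. Set $D_{\pm}=\bar{\partial}\pm\bar{\partial}^{*}$. Since $\partial_{u}\bar{\partial}^{*}=[\bar{\partial}^{*},R]$, the covariant derivative of $D_{+}$ is $\frac{1}{2}[R,D_{-}]$. For $x>0$, we have
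$$
{\rm Tr}_{s}\bigl([R,D_{-}]D_{+}e^{-xD_{+}^{2}}\bigr)
={\rm Tr}_{s}\bigl(R\,(D_{-}D_{+}+D_{+}D_{-})\,e^{-xD_{+}^{2}}\bigr)=0.
$$
By its definition in \cite{BF86}, the Bismut-Freed connection differs from the connection projected to harmonic forms by a real form and by a constant multiple of the integral of this supertrace. The projected connection has a real connection form on $\lb$, because $R$ is self-adjoint. This proves the claim.

The Quillen metric \eqref{quillen} is independent of $u$, so the positive scalar is $1$. Hence the Bismut-Freed holonomy of $M\to S^{1}$ is the holonomy of $\|\cdot\|_{Q}$ along $\gamma$.

{\em (Step 2)} Extend $d\oplus\nabla$ to a unitary connection on $F$, of product form near $M$. The virtual bundle
$$
{\mathcal E}=-\sum_{p}(-1)^{p}\binom{p}{2}\Lambda^{p}F^{\lor}
$$
restricts, with its connection, to $\sum_{p}(-1)^{p}p\,\Lambda^{p}\Theta^{\lor}$ on $M$. The determinant line of this restriction is $\lb$, and its fiberwise index is $n\chi/2$.

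By the holonomy theorem \cite[II, Th.\,3.16]{BF86}, the holonomy is $(-1)^{\rm index}$ times the exponential of the adiabatic limit of the reduced eta invariant of the twisted spin$^{c}$ Dirac operator on $M$. The Atiyah-Patodi-Singer theorem \cite{APS75} expresses this eta invariant modulo $\Z$ by the index integral over $W$. In the adiabatic limit, the Levi-Civita connection of $M$ converges to $d\oplus\nabla$. The index integrand may therefore be replaced by ${\rm Td}(F)\,{\rm ch}({\mathcal E})$. With our conventions, which agree with the curvature formula when $\gamma$ bounds a disc, we obtain
$$
\hol(\lb,\|\cdot\|_{Q})\equiv\int_{W}{\rm Td}(F)\,{\rm ch}({\mathcal E})+\frac{n\chi}{4}\quad\bmod\Z.
$$

{\em (Step 3)} By \eqref{LW} with $r=n+1$, the integral equals
$$
-\frac{1}{12}\int_{W}\bigl(c_{1}(F)c_{n}(F)+\nu_{n}c_{n+1}(F)\bigr).
$$
The section $1$ is parallel near $M$, so $\int_{W}c_{n+1}(F)=e$. Normalize $\eta$ to have length one, and write its covariant derivative as $-2\pi\sqrt{-1}\,a\otimes\eta$. Then $\vartheta=\int_{S^{1}}a$. Extend the pull-back of $a$ to a form $\widetilde{a}$ on $W$, of product form near $M$. The form $c_{1}(F)+d\widetilde{a}$ represents $\widehat{c}_{1}$. By Stokes' theorem, $\int_{W}c_{1}(F)c_{n}(F)=b-\chi\vartheta$. This completes the proof.
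\end{proof}

\begin{lemma}\label{be}
We have $\delta_{n}\mid b$. If $n$ is even and $T$ denotes the monodromy along $\gamma$, then $(-1)^{e}=(-1)^{\chi}\det(T|H^{n})$.
\end{lemma}

\begin{proof}
Extend the trivialization of $\det F|_{M}$ to a section transverse to zero. Its zero set $Y$ is a closed stably complex $2n$-manifold, and $c(F)|_{Y}=c(Y)(1+h)$ with $h=c_{1}(F)|_{Y}$. Hence $c_{1}(Y)=0$ and $b=c_{n}[Y]+h\,c_{n-1}[Y]$. Proposition~\ref{chern} gives the first assertion.

Modulo $2$, the integer $e$ is a relative Stiefel-Whitney number, which is a stable invariant. Thus $e\equiv\chi(W)$ by the Poincar\'e-Hopf theorem. Let $n$ be even. The image of $H^{n+1}(W,M;\R)$ in $H^{n+1}(W,\R)$ carries a symplectic form, so it has even dimension. The exact sequence of the pair and Poincar\'e duality give $\chi(W)\equiv\sum_{i\leq n}b_{i}(M)$.

Set $k_{i}=\dim\ker(T-1|H^{i})$. The Wang sequence gives $b_{i}(M)=k_{i}+k_{i-1}$, so $e\equiv k_{n}$. Finally, $T$ is orthogonal on $H^{n}$, and hence $\det(T|H^{n})=(-1)^{\dim H^{n}-k_{n}}$. Since $\dim H^{n}\equiv\chi$, the second assertion follows.
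\end{proof}

\subsection{Proof of Theorem~\ref{main3}}
Proposition~\ref{chern} shows that $\delta_{n}\mid\chi$. In particular, $d_{n}n\chi/4=3n\chi/\delta_{n}$ is an integer. Multiply the formula in Proposition~\ref{holo} by $d_{n}$. By Lemma~\ref{be},
$$
\frac{\chi}{\delta_{n}}\,\hol(\lambda)-d_{n}\,\hol(\lb,\|\cdot\|_{Q})\equiv\frac{\nu_{n}e}{\delta_{n}}\quad\bmod\Z.
$$
By \eqref{nu}, the right hand side vanishes unless $n\equiv2,4\bmod8$. In those cases it equals $e/2$, and $\chi$ is even. By Lemma~\ref{be}, it equals $\hol(\epsilon)$ in all cases.

It follows from \eqref{quillen} that the metric $\tb^{-d_{n}}\|\cdot\|^{2}$ on ${\mathcal L}$ has trivial holonomy along every loop. So there is a parallel section $\varPhi$ of length one. It is holomorphic, and $\|\varPhi\|^{2}=\tb^{d_{n}}$. \qed

\section{The denominators of BCOV exponents}\label{s6}

\subsection{Proof of Theorem~\ref{main2} (1)}
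We restrict the family to a punctured coordinate disc and write $t=t_{i}$. The bundle $\epsilon$ is trivial there, because the monodromy is unipotent. By Proposition~\ref{frames}, ${\mathcal L}$ has a frame $s$ with $\log\|s\|=O(\log(-\log|t|))$. Write $\varPhi=\phi\,s$. By Theorems~\ref{main1} and \ref{main3},
$$
\log|\phi(t)|^{2}=d_{n}\alpha_{i}\log|t|^{2}+O\left(\log(-\log|t|)\right).
$$
Hence the holomorphic function $\phi$ is meromorphic at $0$, and $d_{n}\alpha_{i}$ is its order. \qed

\subsection{A congruence for the exponent}
The following proposition should be compared with the formula of \cite[Th.\,6.5]{EFM21} for algebraic degenerations.

\begin{proposition}\label{mod12}
Let $f\colon{\mathcal W}\to\varDelta$ be a proper holomorphic map from a connected complex manifold. Assume that over $\varDelta^{*}$, it is a locally K\"ahler family of Calabi-Yau $n$-folds with unipotent monodromy. Let $\varXi$ be a meromorphic $(n+1)$-form with divisor supported in $X_{0}$, such that $\eta=\varXi/df$ satisfies $\log\|\eta\|=O(\log(-\log|t|))$. Then
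$$
12\alpha\equiv\nu_{n}\bigl(\chi(X_{0})-\chi\bigr)-\int_{{\rm div}(\varXi)}c_{n}(T{\mathcal W})\quad\bmod12.
$$
\end{proposition}

\begin{proof}
Apply Proposition~\ref{holo} to a small circle $|t|=r$, with $W=f^{-1}(\{|t|\leq r\})$ and $F=TW$. Then $e=\chi(W)=\chi(X_{0})$. The trivialization of $\det F$ on the boundary is $(\varXi/f)^{-1}$, so
$$
b=\chi-\int_{{\rm div}(\varXi)}c_{n}(T{\mathcal W}).
$$
Let $r\to0$. By Proposition~\ref{frames} and the first assertion of Lemma~\ref{several}, both $\vartheta$ and $\hol(\lb,\|\cdot\|)$ tend to $0$. Likewise $\oint d^{c}\log\tb\to\alpha$, so $\hol(\lb,\|\cdot\|_{Q})\to-\alpha$. Hence $12\alpha\equiv b+\nu_{n}e-3n\chi\bmod12$. The result follows, because $(1+\nu_{n}-3n)\chi=n(3n-5)\chi/2$ is divisible by $12$ by \eqref{cong}.
\end{proof}

\subsection{Proof of Theorem~\ref{main2} (2)}
{\em (Step 1)} Assume $8\nmid n$. Consider a singular fiber in a Lefschetz pencil of hypersurfaces of degree $n+2$ in ${\bf P}^{n+1}$. For odd $n$, the monodromy is unipotent, and $12\alpha=(n+1)/2$ by Theorem~\ref{known} (3). For even $n$, the monodromy becomes trivial after a base change of degree two, and then $12\alpha=-(n-2)$. In both cases, $\gcd(12\alpha,12)=\delta_{n}$.

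{\em (Step 2)} Let $n=4j$ and $m=2j+2$. The Grassmannian ${\bf G}$ of planes in $\C^{m}$ has dimension $n$ and canonical class $-mH$, where $H$ is the Pl\"ucker class. Let ${\mathcal P}$ be the blowing-up of the vertex of the projective cone over ${\bf G}$. Let $E\cong{\bf G}$ be the exceptional divisor, and let $L=E+H$ be the pull-back of the hyperplane class of the cone. Then
$$
K_{\mathcal P}=-(m+1)L+(m-1)E,\qquad E|_{E}=-H.
$$

Choose general members $Z_{\infty}\in|(m+1)L|$ and $Z_{0}\in|mL+H|$ of these base point free systems. Blow up $Z_{0}\cap Z_{\infty}$, which is disjoint from $E$. The pencil spanned by $Z_{0}+E$ and $Z_{\infty}$ becomes a morphism ${\mathcal W}\to{\bf P}^{1}$ from a smooth projective variety. Its general fibers are Calabi-Yau $n$-folds, by adjunction.

The fiber $X_{0}=Z_{0}+E$ is a reduced normal crossing divisor, so the monodromy is unipotent. Near $X_{0}$, there is a form $\varXi$ with divisor $(m-1)E$. It is holomorphic and does not vanish along $Z_{0}$. A computation in local coordinates gives $C^{-1}\leq\|\varXi/df\|^{2}\leq-C\log|t|$. Hence Proposition~\ref{mod12} applies.

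{\em (Step 3)} The double locus $\Sigma=Z_{0}\cap E$ is a general hyperplane section of ${\bf G}$. It parametrizes the isotropic planes of a symplectic form. Counting torus fixed points, we get
$$
\chi({\bf G})=(j+1)(2j+1),\qquad\chi(X_{0})-\chi=\chi(\Sigma)=2j(j+1).
$$
The numbers $b_{2p}({\bf G})$ are the coefficients of
$$
\frac{(1-q^{m})(1-q^{m-1})}{(1-q)(1-q^{2})}.
$$
As a distribution in $p$, they have mean $n/2$ and variance $n(m+1)/12$. By \eqref{LW}, it follows that $c_{1}c_{n-1}[{\bf G}]=nm\,\chi({\bf G})/2$. Hence $H\,c_{n-1}[{\bf G}]=2j\,\chi({\bf G})$, and
$$
\int_{E}c_{n}(T{\mathcal W})=c_{n}[{\bf G}]-H\,c_{n-1}[{\bf G}]=(1-2j)\,\chi({\bf G}).
$$
Since $\nu_{n}=(4j+1)(6j-1)$, Proposition~\ref{mod12} gives
$$
\begin{aligned}
12\alpha&\equiv(j+1)\bigl\{2j(4j+1)(6j-1)+(2j+1)^{2}(2j-1)\bigr\}\\
&=-(j+1)+4j(j+1)(14j^{2}+2j-1)\equiv-(j+1)\quad\bmod12.
\end{aligned}
$$
(For $j=1$, the Grassmannian is a quadric, and this agrees with the value $12\alpha=-2$ in Step 1.) If $8\mid n$, then $j$ is even, and
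$$
\gcd(12\alpha,12)=\gcd(j+1,3)=\gcd(n-2,3)=\delta_{n}.
$$
Thus $\alpha$ has denominator $d_{n}$. \qed

\end{document}
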